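\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Comments}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\GS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprob}{\longrightarrow_{\mathcal P}}
\newcommand{\indist}{\longrightarrow_{\mathcal D}}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }

\begin{document}

\title{Stable limits for Markov chains:\\ operator uniform integrability is necessary and sufficient}
\author{Claude}
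\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stationary Markov chains along which heavy-tailed sums behave like sums of independent variables. The transition operator $P$ is ergodic and uniformly integrable in $L^2$ if and only if, for every function with infinite variance, the Kolmogorov distance between the partial sums and their i.i.d.\ counterparts tends to zero. No spectral gap, aperiodicity or regular variation is assumed, and the approximation holds from almost every starting point.

We also prove a converse within a single domain of attraction. Let the chain be ergodic with a nonatomic stationary law, and fix a distribution $F$ attracted to a stable law of exponent $\alpha\in(0,2)$. All functions with distribution $F$ have a nondegenerate limit under the i.i.d.\ normalization if and only if $P=\lambda I+(1-\lambda)Q$, where $0\le\lambda<1$ and $Q$ is uniformly integrable in $L^2$. For every other chain a generic such function has no nondegenerate limit.

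These results strengthen the main theorem of El Machkouri, Jakubowski and Voln\'y and confirm their belief that operator uniform integrability is the minimal assumption.
\end{abstract}

\noindent{\em MSClassification 2020:} 60F05, 60F17, 60E07, 60J05, 60J35.

\section{Introduction}

The starting point of this paper is a theorem of El Machkouri, Jakubowski and Voln\'y \cite[Theorem 3.1]{EJV} on the sums $S_n=\Psi(X_1)+\dots+\Psi(X_n)$ of a heavy-tailed function of a stationary Markov chain. It continues the work of Jara, Komorowski and Olla \cite{JKO}, who used such sums to derive a fractional heat equation from a kinetic model, and of Cattiaux and Manou-Abi \cite{CM}. The theorem assumes that the transition operator $P$ has an $L^2$-spectral gap and is {\em uniformly integrable in $L^2$} ($2$-U.I.), and that the law of $\Psi$ is attracted to a strictly stable law of exponent $\alpha<2$. It concludes that $S_n$ has the same limit as in the independent case, the summands being centered by conditional expectations if $\alpha>1$. The authors of \cite{EJV} expressed the belief that $2$-U.I.\ is the minimal contractivity assumption for results of this kind.

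Later work concerns sufficiency. The journal version of \cite{EJV} treats $\rho$-mixing chains. Gl\"uck \cite{Gl} deduced from theorems of Lotz and Mart\'{\i}nez that a $2$-U.I.\ Markov operator is quasi-compact, and Cohen and Lin \cite{CL} noted that the journal version therefore applies to every ergodic {\em aperiodic} $2$-U.I.\ chain. For $\rho$-mixing sequences with regularly varying tails there is also a general theory, which provides deterministic centering and functional convergence \cite{JK,TK}. In a different setting, that of regular observables of Gibbs--Markov maps, Gou\"ezel \cite{Go} characterized weak convergence of Birkhoff sums by comparison with independent sums. We know of no earlier result that deduces the $2$-U.I.\ condition from limit theorems.

Our results are stated in Section \ref{SecResults}, after the preliminaries of Section \ref{SecPrel}. Theorem \ref{TheMain} says that ergodicity and $2$-U.I.\ together are {\em equivalent} to the approximation of $S_n$ by independent sums, in the Kolmogorov distance, for all $\Psi$ with infinite variance. Theorem \ref{TheFun} is a functional version for stable limits. Theorem \ref{TheRigid} shows that $2$-U.I.\ is forced by much less: it suffices that the functions with one fixed heavy-tailed law have some nondegenerate limit. The only freedom left to the chain is to stay in place with a constant probability. Section \ref{SecExamples} contains examples, Section \ref{SecProofs} the proofs, and the Appendix two classical theorems that we quote.

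The direct part combines Gl\"uck's theorem with the Poisson equation method of Gordin and Lifshitz \cite{GL}, which is also used in \cite{JKO,EJV}. In Theorem \ref{TheRigid} no mixing is available. We use a category argument to make the convergence locally uniform in $\Psi$. We then move the large values of $\Psi$ to random locations and read off a Poisson law for the visits to an arbitrary small set. Category arguments in the limit theory of stationary processes appear in \cite{Vo}. The randomization is in the spirit of random sceneries \cite{KS}, and the Gaussian construction of almost invariant sets in Step 2 of that proof is modelled on an idea of Connes and Weiss \cite{CW}.

\section{Preliminaries}\label{SecPrel}

\subsection{Transition operator}

Throughout, $\{X_n\}_{n\ge0}$ is a Markov chain on a measurable space $(\GS,\mathcal S)$ with transition probability $P(x,dy)$ and stationary distribution $\pi$, and $\cF_n=\sigma(X_0,\dots,X_n)$. Under $\bP$ the chain is stationary, and under $\bP_x$ it starts at $x$. We write $Pf(x)=\int P(x,dy)f(y)$ and $\pi(f)=\int f\,d\pi$. Norms are those of $L^p=L^p(\pi)$, and $L^2_0=\{f\in L^2:\pi(f)=0\}$.

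The operator $P$ is {\em ergodic} if its only fixed points in $L^2$ are constants. Equivalently, there is no set $C$ with $0<\pi(C)<1$ and $P\one_C=\one_C$; equivalently, the stationary chain is an ergodic process. Periodic chains are allowed.

Let $X_1^*,X_2^*,\dots$ be independent with law $\pi$. For a measurable $\Psi:\GS\to\GR$ put
\[
S_n=S_n(\Psi)=\sum_{j=1}^n\Psi(X_j),\qquad S_n^*=S_n^*(\Psi)=\sum_{j=1}^n\Psi(X_j^*).
\]
By stationarity $\bP(X_0\notin E,X_1\in E)=\bP(X_0\in E,X_1\notin E)$. Counting entrances into $E$ therefore gives
\begin{equation}\label{eq:hit}
\bP(X_j\in E\text{ for some }1\le j\le n)\le\pi(E)+n\,\bP(X_0\in E,\,X_1\notin E).
\end{equation}

\subsection{$2$-U.I.\ condition and spectral gap}

The operator $P$ is {\em $2$-U.I.} if the family $\{|Pf|^2:\|f\|_2\le1\}$ is uniformly $\pi$-integrable. This notion is due to Wu \cite{Wu}. It holds if $P$ is hyperbounded, that is, maps $L^2$ into $L^q$ for some $q>2$.

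The spectral gap assumed in \cite{JKO,EJV} is the inequality $\|P\|_{L^2_0\to L^2_0}<1$. We do not assume it. We use instead \cite[Corollary 2.3]{Gl}: if $P$ is $2$-U.I., then its essential spectral radius on $L^2$ is less than $1$, so every spectral value of modulus one is a pole of the resolvent. Poles are eigenvalues. Hence, if $P$ is ergodic and $2$-U.I., then
\begin{equation}\label{eq:gap}
I-P\text{ is invertible on }L^2_0,\qquad \Gamma:=\|(I-P)^{-1}\|_{L^2_0\to L^2_0}<\infty .
\end{equation}

\subsection{Stable limits}\label{SecStable}

Let $\Psi\notin L^2$ have law $F$. We say that $F$ is {\em attracted to $\mu$} if $\mu$ is nondegenerate and
\begin{equation}\label{eq:iid}
(S_n^*-A_n)/B_n\indist\mu
\end{equation}
for some constants $A_n$ and $B_n>0$. Then $\mu$ is stable with exponent $\alpha\in(0,2]$, and $B_n$ is regularly varying with index $1/\alpha$. With $\chi(y)=(-1)\vee(y\wedge1)$ we have $\hat\mu=e^\psi$, where
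\[
\psi(\theta)=i\theta b-\tfrac12\sigma^2\theta^2+\int\big(e^{i\theta y}-1-i\theta\chi(y)\big)\,\nu(dy).
\]
Put $\xi_n=(\Psi-A_n/n)/B_n$. The classical theory (\cite[Chapter XVII]{Fe}, \cite[Chapter VII]{JS}) gives
\begin{gather}
n\,\pi\big(\chi(\Psi/B_n)^2\big)=O(1),\qquad A_n/B_n=n\,\pi\big(\chi(\Psi/B_n)\big)+O(1),\label{eq:F1}\\
n\,\pi(\chi(\xi_n))\to b,\qquad n\,\pi(\chi(\xi_n)^2)\to\sigma^2+\nu(\chi^2),\qquad n\,\pi(g(\xi_n))\to\nu(g)\label{eq:F2}
\end{gather}
for bounded continuous $g$ vanishing near $0$, and $n(\pi(e^{i\theta\xi_n})-1)\to\psi(\theta)$. If $\alpha<2$, then $\sigma=0$ and there are $c_\pm\ge0$, not both zero, such that for $y>0$
\begin{equation}\label{eq:F3}
n\,\pi(\pm\Psi>yB_n)\to\nu\{u:\pm u>y\}=c_\pm y^{-\alpha}.
\end{equation}

\section{Results}\label{SecResults}

If $L^2$ is finite-dimensional, there are no functions with infinite variance. Apart from this case our first theorem has no standing hypothesis.

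\begin{theorem}\label{TheMain}
Suppose that $L^2(\pi)$ is infinite-dimensional. The following are equivalent.
\begin{description}
\item[(a)] $P$ is ergodic and $2$-U.I.
\item[(b)] For every measurable $\Psi\notin L^2$,
\[\sup_{y\in\GR}\big|\bP(S_n\le y)-\bP(S_n^*\le y)\big|\to0 .\]
\item[(c)] For every measurable $\Psi\notin L^2$ and $\pi$-almost every $x$,
\[\sup_{y\in\GR}\big|\bP_x(S_n\le y)-\bP(S_n^*\le y)\big|\to0 .\]
\end{description}
\end{theorem}

Thus, under (a), every limit theorem for $S_n^*$, along any subsequence and with any constants, holds for $S_n$. Stable limits also hold in functional form.

\begin{theorem}\label{TheFun}
Let $P$ be ergodic and $2$-U.I., and let $\Psi\notin L^2$ satisfy \eqref{eq:iid}, with any $\alpha\in(0,2]$ and any skewness. Then the processes $\big(S_{[nt]}-[nt]A_n/n\big)/B_n$, $t\ge0$, converge in law, in the $J_1$ topology, to the L\'evy process $Z$ with $Z(1)\sim\mu$.
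\end{theorem}

\begin{remarks}
\begin{enumerate}
\item For $\alpha\in(1,2)$ the conditional centering of \cite{EJV} can be replaced by the mean; the two differ by $o(B_n)$ in probability (Remark \ref{RemCent}). For $\alpha=1$ centering cannot in general be omitted, even if $c_+=c_-$, as independent Cauchy variables shifted by a constant show.
\item For aperiodic chains and $\alpha<2$, Theorem \ref{TheFun} is close to what follows by combining \cite{Gl} with \cite{JK,TK}. The main new results are Theorems \ref{TheMain} and \ref{TheRigid}.
\end{enumerate}
\end{remarks}

Our proof of (b)$\Rightarrow$(a) uses functions with very irregular tails. One might still hope that a weaker condition suffices for regularly varying tails. The next theorem shows how little can be gained.

Fix a law $F$ attracted to $\mu$, together with constants $A_n,B_n$ as in \eqref{eq:iid}, and put
\[
T_n(\Psi)=(S_n(\Psi)-A_n)/B_n .
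\]
Let $\cM_F$ be the set of measurable functions with law $F$, modulo equality a.e. It is a complete metric space under the distance $\pi(\Psi\ne\Phi)$.

\begin{theorem}\label{TheRigid}
Let $\GS$ be a standard Borel space, $\pi$ nonatomic and $P$ ergodic. Let $F$ be attracted to a stable law $\mu$ of exponent $\alpha\in(0,2)$. The following are equivalent.
\begin{description}
\item[(a)] $P=\lambda I+(1-\lambda)Q$ for some $\lambda\in[0,1)$ and some $2$-U.I.\ transition operator $Q$.
\item[(b)] For every $\Psi\in\cM_F$, $T_n(\Psi)$ converges in law to a nondegenerate limit.
\item[(c)] The set of $\Psi\in\cM_F$ for which $T_n(\Psi)$ converges in law to a nondegenerate limit is not meagre.
\end{description}
In this case the limit is the same for all $\Psi\in\cM_F$, and its characteristic function is
\begin{equation}\label{eq:lazy}
\exp\Big((1-\lambda)^2\sum_{l\ge1}\lambda^{l-1}\psi(l\theta)\Big).
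\end{equation}
It equals $\mu$ if and only if either $\lambda=0$, or $\alpha=1$ and $c_+=c_-$.
\end{theorem}

Outside the symmetric Cauchy case, ergodicity is a consequence too.

\begin{corollary}\label{CorNec}
Let $\GS$ be a standard Borel space and $\pi$ nonatomic. Let $F$ be attracted to a stable law $\mu$ of exponent $\alpha\in(0,2)$, with $\alpha\ne1$ or $c_+\ne c_-$. Then $T_n(\Psi)\indist\mu$ for all $\Psi\in\cM_F$ if and only if $P$ is ergodic and $2$-U.I.
\end{corollary}

We make no claim about a converse for a single law $F$ when $\alpha=2$, or about norming constants that depend on $\Psi$.

\section{Examples}\label{SecExamples}

\subsection{A chain that is not mixing}
Let $\GS=[0,1)$ and let the chain jump from each half of $\GS$ to a uniform point of the other half (cf.\ \cite[Example 2]{CL}). The transition density is bounded and $P$ is ergodic, so Theorems \ref{TheMain} and \ref{TheFun} apply. Since $-1$ is an eigenvalue, the chain has no spectral gap and is neither $\rho$-mixing nor strongly mixing.

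\subsection{Atomic state spaces}
Example 4.1 of \cite{EJV} is an ergodic chain on the nonnegative integers that is $2$-U.I.\ and not hyperbounded, with $\pi(j)$ proportional to $\gamma^{j(j+1)/2}$ for a small $\gamma>0$. The measure of a nonempty set is comparable to the mass of its least element, and $\pi(j+1)/\pi(j)\to0$. Hence the tail $\pi(|\Psi|>y)$ of any unbounded $\Psi$ has jumps with unbounded ratios and is not regularly varying. Stable limit theorems with $\alpha<2$ are thus empty for this chain, whereas Theorem \ref{TheMain} applies to all its functions with infinite variance. The same observation shows that the converse in Corollary \ref{CorNec} needs an assumption on atoms.

\subsection{The symmetric Cauchy case}
Let $\pi$ be nonatomic and $Pf=\frac12f+\frac12\pi(f)$. This operator is not $2$-U.I. Yet by Theorem \ref{TheRigid}, $S_n/n\indist\mu$ for every $\Psi$ whose law is the standard Cauchy law $\mu$. The same is trivially true for the nonergodic operator $P=I$. So the exception in Corollary \ref{CorNec} is needed, and so is ergodicity in Theorem \ref{TheRigid}.

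\subsection{ARCH processes}
Let $X_{j+1}=(a_0+a_1X_j^2)^{1/2}Z_{j+1}$ be a stationary ARCH($1$) chain with $a_0,a_1>0$ and standard normal $Z_j$. It is ergodic and its kernel has no atoms. Moreover
\[\bP\big(|X_1|>y\,\big|\,|X_0|>y\big)\ge\bP(a_1Z_1^2>1)>0\]
for all $y$, so $P$ is not $2$-U.I.\ by Proposition \ref{PropUI} below. In the heavy-tailed range the sums of the $X_j$ themselves have a stable limit \cite{BJMW}. Theorem \ref{TheRigid} shows that this is exceptional: for a generic $\Psi$ with the same law as $X_0$, the sequence $T_n(\Psi)$ has no nondegenerate limit.

\section{Proofs}\label{SecProofs}

\subsection{Some auxiliary results}

We first express the $2$-U.I.\ condition in terms of sets, by the level set argument familiar from Cheeger's inequality.

\begin{proposition}\label{PropUI}
The following are equivalent.
\begin{description}
\item[(i)] $P$ is $2$-U.I.
\item[(ii)] $\|Pf_k\|_2\to0$ whenever $\sup_k\|f_k\|_2<\infty$ and $\|f_k\|_1\to0$.
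\item[(iii)] $\kappa(\delta):=\sup\{\bP(X_1\in E\mid X_0\in E):0<\pi(E)\le\delta\}\to0$ as $\delta\to0$, where $\sup\emptyset=0$.
\end{description}
\end{proposition}

\pf In (ii) we have $\|Pf_k\|_1\to0$, so (i) implies (ii). Taking $f=\one_E/\sqrt{\pi(E)}$ shows that (ii) implies (iii).

Assume (iii). If $u\ge0$ vanishes outside a set of measure $\delta$, then
\[
\bE\big(u(X_0)^2\wedge u(X_1)^2\big)=\int_0^\infty\bP\big(X_0,X_1\in\{u^2>s\}\big)\,ds\le\kappa(\delta)\|u\|_2^2 .
\]
Writing a product as the minimum times the maximum, we get $\bE u(X_0)u(X_1)\le\sqrt{2\kappa(\delta)}\,\|u\|_2^2$. Let $\|f\|_2,\|g\|_2\le1$, with $g$ supported in a set $E$ of measure at most $\delta$. The function $u=|g|\vee\big(|f|\one_{\{|f|>\delta^{-1/4}\}}\big)$ satisfies $\|u\|_2^2\le2$ and $\pi(u\neq0)\le\delta+\sqrt\delta$. Hence
\[
|\pi(g\,Pf)|\le\delta^{-1/4}\|g\|_1+\bE u(X_0)u(X_1)\le\delta^{1/4}+2\sqrt{2\kappa(\delta+\sqrt\delta)} .
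\]
So $\|\one_EPf\|_2\to0$ as $\pi(E)\to0$, uniformly in $\|f\|_2\le1$. This is (i).\qed

\medskip
Infinite variance enters through the following fact.

\begin{proposition}\label{PropTail}
Let $P$ be $2$-U.I.\ and $\Psi\notin L^2$. Let $b_n\to\infty$, put $h_n=1\wedge(|\Psi|/b_n)$, and suppose that $n\|h_n\|_2^2=O(1)$. Then
\begin{equation}\label{eq:small}
\sqrt n\,\|h_n\|_1\to0,\qquad\sqrt n\,\|Ph_n\|_2\to0 .
\end{equation}
In the setting of Section \ref{SecStable}, \eqref{eq:small} also holds for $h_n=1\wedge|\xi_n|$.
\end{proposition}

\pf Since $b_n^2\|h_n\|_2^2=\pi(\Psi^2\wedge b_n^2)\to\infty$, we have $\sqrt n/b_n\to0$. For every $M$,
\[\|h_n\|_1\le M/b_n+\pi(|\Psi|>M)^{1/2}\|h_n\|_2 .\]
This gives the first relation, and Proposition \ref{PropUI}(ii) gives the second. For the last assertion take $b_n=B_n$; then \eqref{eq:F1} gives $1\wedge|\xi_n|\le h_n+\|h_n\|_1+O(1/n)$.\qed

\begin{proposition}\label{PropProd}
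Assume \eqref{eq:gap}. Let $f$ be a complex function with $|f|\le1$, and put $g=f-1$. Then
\[
\Big|\bE\prod_{j=1}^nf(X_j)-\pi(f)^n\Big|\le\Gamma\,\|Pg\|_2\,\big(1+2n\|g\|_2\big).
\]
\end{proposition}

\pf Let $v\in L^2_0$ solve $v-Pv=Pg-\pi(g)$, so that $\|v\|_2\le\Gamma\|Pg\|_2$. Then
\[
P\big(f(1+v)\big)=1+\pi(g)+v+P(gv)=\pi(f)(1+v)-\pi(g)v+P(gv).
\]
Put $z_k=\bE\big[(1+v(X_k))\prod_{j=1}^kf(X_j)\big]$. We have $z_0=1$ and, by the Markov property,
\[|z_{k+1}-\pi(f)z_k|\le|\pi(g)|\,\|v\|_1+\|gv\|_1\le2\|g\|_2\|v\|_2 .\]
Hence $|z_n-\pi(f)^n|\le2n\|g\|_2\|v\|_2$. Finally, $z_n$ differs from $\bE\prod_{j\le n}f(X_j)$ by at most $\|v\|_2$.\qed

\subsection{Proof of Theorem \ref{TheMain}}

\step{(a)$\Rightarrow$(b).} Let $\Psi\notin L^2$ have law $F$, and fix $K\ge1$ and $\eps>0$. For large $n$ choose $b_n$ so that $h_n=1\wedge(|\Psi|/b_n)$ satisfies $n\|h_n\|_2^2=K$. This is possible by continuity. The sequence $b_n$ increases to infinity, and \eqref{eq:small} holds.

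Let $Y,Y'$ be independent with law $F$, and let $\bP(|Y'|\le M)\ge1/2$. Restricting to the event $\{|Y'|\le M,\ |Y|>2M\}$ we get
\[
n\,\bE\big(1\wedge(Y-Y')^2/b_n^2\big)\ge\tfrac18\big(K-4M^2n/b_n^2\big)\to K/8 .
\]
By Theorem \ref{ThmEsseen} there is an absolute constant $C_1$ such that, for large $n$,
\begin{equation}\label{eq:conc}
\sup_y\bP(y\le S_n^*\le y+b_n)\le C_1/\sqrt K .
\end{equation}

We now discretize the large values. We have $\pi(|\Psi|>b_n)\le K/n$. Using quantiles, choose a finite set $\Lambda_n\subset\{|y|\ge b_n\}$ containing $\pm b_n$ such that each component of $\{|y|>b_n\}\setminus\Lambda_n$ has $F$-measure at most $\eps/n$. Its cardinality can be bounded by some $d=d(K,\eps)$. Let $\Psi_n=\Psi$ on $\{|\Psi|\le b_n\}$. Elsewhere let $\Psi_n$ be the least point of $\Lambda_n$ that is $\ge\Psi$, or $\max\Lambda_n$ if there is no such point. Then $\pi(\Psi>\Psi_n)\le\eps/n$, and the distribution functions of $\Psi$ and $\Psi_n$ differ by at most $\eps/n$. The Kolmogorov distance is subadditive under convolution, so for all $y$
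\begin{equation}\label{eq:sand}
\bP(S_n\le y)\ge\bP(S_n(\Psi_n)\le y)-\eps,\qquad\bP(S_n^*(\Psi_n)\le y)\ge\bP(S_n^*\le y)-\eps .
\end{equation}

Let $w_n:\GS\to\GR^{1+d}$ have first coordinate $\Psi\one_{\{|\Psi|\le b_n\}}/b_n$. Its other coordinates are the indicators of the sets $\{|\Psi|>b_n,\Psi_n=y\}$, $y\in\Lambda_n$, completed by zeros. Let $W_n$ and $W_n^*$ be the vectors $S_n(w_n)$ and $S_n^*(w_n)$ with the first coordinate centered. The sequence $W_n^*$ is tight: its first coordinate has variance at most $K$, and the others are nonnegative with mean at most $K$.

Since $|w_n|\le h_n$, we have $|e^{i\langle\theta,w_n\rangle}-1|\le|\theta|h_n$. By Proposition \ref{PropProd} and \eqref{eq:small}, the difference of the characteristic functions of $W_n$ and $W_n^*$ tends to zero pointwise. Passing to subsequences along which $W_n^*$ converges in law, we see that the Prokhorov distance between their laws tends to zero. By Strassen's theorem they can be coupled so that $|W_n-W_n^*|<1$ with probability tending to one. On that event the integer coordinates coincide, so the corresponding values of $S_n(\Psi_n)$ and $S_n^*(\Psi_n)$ differ by at most $b_n$. With \eqref{eq:conc} and \eqref{eq:sand} this gives, uniformly in $y$,
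\[
\bP(S_n\le y)\ge\bP(S_n^*\le y-b_n)-2\eps-o(1)\ge\bP(S_n^*\le y)-C_1/\sqrt K-2\eps-o(1).
\]
Let $K\to\infty$ and $\eps\to0$. The same bound for $-\Psi$ gives the opposite inequality.

\step{(a)$\Rightarrow$(c).} Keep $K,b_n,h_n$ as above. By \eqref{eq:gap}, the operator $\tilde P=(I+P)/2$ has spectral radius less than $1$ on $L^2_0$. So its $m$-th power has norm at most $n^{-2}$ there, if $m=m_n=\lceil C_2\log n\rceil$ with $C_2$ large. By the Borel--Cantelli lemma,
\begin{equation}\label{eq:BC}
\tilde P^{m}u_n-\pi(u_n)\to0\quad\text{a.e., for any functions $u_n$ with }|u_n|\le2m_n .
\end{equation}
Let $\beta$ be a binomial $(m,1/2)$ variable independent of the chain, and put $S_n'=\sum_{j=\beta+1}^{\beta+n}\Psi(X_j)$. For any numbers $y_n$, \eqref{eq:BC} with $u_n(x)=\bP_x(S_n\le y_n)$ gives
\begin{equation}\label{eq:shift}
\bP_x(S_n'\le y_n)-\bP(S_n\le y_n)\to0\quad\text{for a.e. }x .
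\end{equation}
Next,
\[
\bP_x(|S_n-S_n'|>b_n)\le\sum_{j=1}^{m}P^jh_n(x)+\sum_{j=n+1}^{n+m}P^jh_n(x).
\]
For $2^k\le n<2^{k+1}$ the first sum is at most $\sum_{1\le j\le m_{2^{k+1}}}P^jh_{2^k}$, whose integral is $O(k2^{-k/2})$. So the first sum tends to zero a.e. The second is at most $\tilde P^mu_n$ with $u_n=\sum_{j=n-m+1}^{n+m}P^jh_n$. As $\pi(u_n)\le2m\sqrt{K/n}$, it tends to zero a.e.\ by \eqref{eq:BC}.

Apply \eqref{eq:shift} to $y_n\pm b_n$, use (b) and \eqref{eq:conc}, and let $K\to\infty$ through the integers. We obtain $\bP_x(S_n\le y_n)-\bP(S_n^*\le y_n)\to0$ for a.e.\ $x$. Take for $y_n$ an $r$-quantile of $S_n^*$, for each rational $r\in(0,1)$. By \eqref{eq:conc} the largest atom of $S_n^*$ tends to zero, so monotonicity of distribution functions yields (c).

\step{(c)$\Rightarrow$(b).} Integrate with respect to $\pi$.

\step{(b)$\Rightarrow$(a).} Let $0<\pi(E_k)\to0$, $t>0$ and $n_k=\lceil t/\pi(E_k)\rceil$. We claim that
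\begin{equation}\label{eq:exp}
\bP(X_j\in E_k\text{ for some }1\le j\le n_k)\to1-e^{-t}.
\end{equation}
It suffices to prove this along a subsequence of any given subsequence, so we may assume that $n_k\sum_{i>k}\pi(E_i)\to0$. Choose $a_k\ge1/\pi(E_k)$ with $a_k>n_k\sum_{i<k}a_i$. The function $\Psi=\sum_ka_k\one_{E_k}$ is finite a.e.\ and is not in $L^2$. Up to an event of vanishing probability, $\{S_{n_k}\ge a_k\}$ is the event in \eqref{eq:exp}. The same holds for the independent sequence, for which \eqref{eq:exp} is clear. So (b) gives the claim.

From \eqref{eq:hit} and \eqref{eq:exp},
\[\limsup_k\bP(X_1\in E_k\mid X_0\in E_k)\le1-(1-e^{-t})/t .\]
Letting $t\to0$ and using Proposition \ref{PropUI}, we see that $P$ is $2$-U.I. Suppose that $C$ is invariant with $0<\pi(C)<1$. Since $L^2$ is infinite-dimensional, one of $C$, $C^c$, say $C$, contains sets $E_k$ as above. Then $1-e^{-t}\le\pi(C)$ for every $t$, which is false.\qed

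\subsection{Proof of Theorem \ref{TheFun}}

For $u\in L^2$ let $v=(I-P)^{-1}(u-\pi(u))$. Then
\[
\sum_{j=1}^k\big(u(X_{j-1})-\pi(u)\big)=v(X_0)-v(X_k)+\sum_{j=1}^k\big(v(X_j)-Pv(X_{j-1})\big).
\]
The last sum is a martingale. By Doob's inequality and the bound $\max_k|v(X_k)|^2\le\sum_k|v(X_k)|^2$, the maximum over $k\le n$ of the absolute value of the left side has $L^2$-norm at most $4\Gamma\sqrt n\,\|u\|_2$.

Let $\phi$ be measurable with $|\phi(y)|\le\mathrm{const}\cdot(1\wedge|y|)$, take $u=P(\phi(\xi_n))$, and write $U_{n,j}=\xi_n(X_j)$. By Proposition \ref{PropTail}, $\sqrt n\,\|u\|_2\to0$. Hence for each $t>0$
\begin{equation}\label{eq:char}
\max_{k\le nt}\Big|\sum_{j=1}^k\bE\big(\phi(U_{n,j})\,\big|\,\cF_{j-1}\big)-k\,\pi(\phi(\xi_n))\Big|\inprob0 .
\end{equation}
Moreover, $\sum_{j\le nt}\big(\bE(\chi(U_{n,j})\mid\cF_{j-1})\big)^2$ has expectation $[nt]\,\|P(\chi(\xi_n))\|_2^2\to0$. Use \eqref{eq:char} for $\phi=\chi,\chi^2,g$, together with \eqref{eq:F2}. This verifies the hypotheses of Theorem \ref{ThmPoC}.\qed

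\begin{remark}\label{RemCent}
Let $\alpha\in(1,2)$ and $A_n=n\pi(\Psi)$. Apply \eqref{eq:char} to $\phi(y)=y\one_{\{|y|\le h\}}$. By Karamata's theorem, $\limsup_nn\,\pi(|\xi_n|\one_{\{|\xi_n|>h\}})=O(h^{1-\alpha})$. Letting $h\to\infty$, we find that $B_n^{-1}\sum_{j\le n}\big(\bE(\Psi(X_j)\mid\cF_{j-1})-\pi(\Psi)\big)\inprob0$.
\end{remark}

\subsection{Proof of Theorem \ref{TheRigid}: sufficiency}

Assume (a). Then $Q$ preserves $\pi$ and is ergodic, since $I-P=(1-\lambda)(I-Q)$. Let $\{Y_i\}$ be a stationary chain with operator $Q$. Independently of it, let $G,G_1,G_2,\dots$ be i.i.d.\ with $\bP(G=l)=(1-\lambda)\lambda^{l-1}$, $l\ge1$. We realize $X_1,X_2,\dots$ by repeating each $Y_i$ exactly $G_i$ times.

Put $m=[(1-\lambda)n]$ and $h_n=1\wedge|\xi_n|$. The sequence $(G_1+\dots+G_m-n)/\sqrt n$ is tight. For each $K$, by \eqref{eq:small} applied to $Q$,
\[
\bE\Big(1\wedge\sum_{|j-n|\le K\sqrt n}|\xi_n(X_j)|\Big)\le(2K\sqrt n+1)\|h_n\|_1\to0 .
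\]
Hence $T_n(\Psi)-\sum_{i\le m}G_i\xi_n(Y_i)\inprob0$. The function $f_n(x)=\bE e^{i\theta G\xi_n(x)}$ satisfies $|f_n-1|\le(2+|\theta|\bE G)h_n$. Propositions \ref{PropTail} and \ref{PropProd}, applied to $Q$, give
\[\bE e^{i\theta T_n(\Psi)}=\pi(f_n)^m+o(1).\]
For $|z|=1$ we have $|z^l-1-l(z-1)|\le l^2\,\mathrm{Re}(1-z)$. So $n|\pi(e^{il\theta\xi_n})-1|\le\mathrm{const}\cdot l^2$, and by dominated convergence $n(\pi(f_n)-1)\to\bE\psi(G\theta)$. This proves (b), with the limit \eqref{eq:lazy}.

The modulus of \eqref{eq:lazy} is $|\hat\mu(\theta)|^{\bE G^\alpha/\bE G}$, and the exponent differs from $1$ if $\lambda>0$ and $\alpha\ne1$. If $\alpha=1$, then $\psi(l\theta)=l\psi(\theta)-i\theta(c_+-c_-)\,l\log l$. The last assertion of the theorem follows. Finally, (b) implies (c) by Baire's theorem.

\subsection{Proof of Theorem \ref{TheRigid}: necessity}

Assume (c). After a Borel isomorphism we may suppose that $\GS=[0,1)$ and $\pi$ is Lebesgue measure. Changing signs if necessary, we suppose that $c_+>0$. Any set of positive measure carries a function with any prescribed conditional law. So we can {\em exchange} the distributions of the values of a function on two disjoint sets of equal measure without leaving $\cM_F$.

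\step{Step 1: locally uniform convergence.} Let $\varrho$ denote the Prokhorov distance between laws. Clearly $\varrho(T_n(\Psi),T_n(\Phi))\le n\,\pi(\Psi\ne\Phi)$, so the sets
\[
\cM_{r,N}=\{\Psi\in\cM_F:\varrho(T_n(\Psi),T_m(\Psi))\le1/r\text{ for all }m,n\ge N\},\qquad r,N=1,2,\dots,
\]
are closed. Their boundaries are nowhere dense. By (c) there is a $\Psi_0$ outside all these boundaries such that $T_n(\Psi_0)$ has a nondegenerate limit $\mu_0$. For each $r$, the point $\Psi_0$ is interior to some $\cM_{r,N}$. For $\Psi\in\cM_{r,N}$ and $n\ge N$ we have $\varrho(T_n(\Psi),\mu_0)\le2/r+N\pi(\Psi\ne\Psi_0)$. Consequently,
\begin{equation}\label{eq:U}
\Psi_k\in\cM_F,\quad\pi(\Psi_k\ne\Psi_0)\to0,\quad n_k\to\infty\quad\Longrightarrow\quad T_{n_k}(\Psi_k)\indist\mu_0 .
\end{equation}

Fix $M_0>0$ such that $V=\{|\Psi_0|\le M_0\}$ has measure at least $1/2$. Put
\[
\cR_n=\{X_1,\dots,X_n\},\qquad\rho=\bP(X_j\ne X_0\text{ for all }j\ge1).
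\]
The cardinalities $|\cR_n|$ are subadditive, and counting last visits gives $\bE|\cR_n|/n\to\rho$. By Kingman's ergodic theorem, $|\cR_n|/n\to\rho$ a.s.; this is the Kesten--Spitzer--Whitman theorem on the range.

\step{Step 2: $\rho>0$.} Suppose that $\rho=0$. Then almost every $x$ is recurrent, meaning that the chain started at $x$ returns to $x$ a.s. We first show that for all $n$ and $\delta\in(0,1)$ there is a set $C\subset V$ with
\begin{equation}\label{eq:hide}
\pi(C)\ge\delta/4,\qquad\bP(\cR_n\cap C\ne\emptyset)\le3\delta .
\end{equation}

Let $\bar P_r=r^{-1}\sum_{j=0}^{r-1}P^j$. Let $H_x$ be the set of points from which the chain hits $x$ a.s., at some time $T\ge0$. If $x$ is recurrent, all the measures $P^j(x,\cdot)$ are carried by $H_x$. This has two consequences. First, for $y\in H_x$ the total variation norm of $\bar P_r(x,\cdot)-\bar P_r(y,\cdot)$ is at most $2\bE_y(1\wedge T/r)$. Hence
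\begin{equation}\label{eq:TV}
\bE\,\|\bar P_r(X_0,\cdot)-\bar P_r(X_1,\cdot)\|\to0\qquad(r\to\infty).
\end{equation}
Second, if $x,x'$ are recurrent and $H_x$ meets $H_{x'}$, then $x'$ is an atom of some $P^j(x,\cdot)$. For a given $x$ there are only countably many such $x'$. Thus $\bar P_r(x,\cdot)$ and $\bar P_r(x',\cdot)$ are mutually singular for $\pi\otimes\pi$-almost all $(x,x')$.

Let $J$ run over the dyadic intervals of length $2^{-s}$. Let $\zeta_J$ be i.i.d.\ standard normal variables, independent of the chain, and put
\[
u(x)=\sum_J\bar P_r(x,J)^{1/2}\zeta_J,\qquad C'=\{x:u(x)>z\},\qquad\text{where }\bP(\zeta_J>z)=\delta .
\]
Each $u(x)$ is standard normal, and $\bE(u(x)-u(y))^2\le\|\bar P_r(x,\cdot)-\bar P_r(y,\cdot)\|$. By \eqref{eq:TV} we can fix $r$ so that $n\,\bP(u(X_0)>z\ge u(X_1))\le\delta/2$ for all $s$. By \eqref{eq:hit} and Markov's inequality, the bound $\bP(\cR_n\cap C'\ne\emptyset\mid\zeta)\le3\delta$ holds with probability at least $1/2$.

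As $s\to\infty$, mutual singularity makes the covariance $\sum_J(\bar P_r(x,J)\bar P_r(x',J))^{1/2}$ of $u(x)$ and $u(x')$ tend to zero for almost all $(x,x')$. So the variance of $\pi(C'\cap V)$ tends to zero, while its mean is $\delta\pi(V)\ge\delta/2$. For large $s$, some realization of $C=C'\cap V$ therefore satisfies \eqref{eq:hide}.

We now hide the tail of $\Psi_0$ in $C$. Let $M>M_0$ be large and $\delta=4\pi(|\Psi_0|>M)$. For $i=1,2$ put
\[
D_i=\{\Psi_0\notin[-M,iM]\},\qquad m_i=\pi(\Psi_0\one_{D_i^c}).
\]
By the ergodic theorem choose $n\ge M$ so that, with probability at least $1-\delta$,
\[|S_n(\Psi_0\one_{D_i^c})/n-m_i|\le M_0\delta/2,\qquad S_n(\one_{D_i})/n\le\delta/2\qquad(i=1,2).\]
Take $C$ as in \eqref{eq:hide}. Define $\Psi_i\in\cM_F$ by exchanging the values of $\Psi_0$ on $D_i$ with those on a subset of $C$ of the same measure. Then $\pi(\Psi_i\ne\Psi_0)\le\delta/2$ and $|\Psi_i|\le M_0$ on $D_i$. Therefore
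\[
\bP\big(|S_n(\Psi_i)/n-m_i|\le M_0\delta\big)\ge1-4\delta .
\]
On the other hand $m_2-m_1\ge M\,\pi(M<\Psi_0\le2M)$. By regular variation and $c_+>0$, this exceeds $2M_0\delta$ for large $M$. So there is a number $y_M$ with
\[\bP(T_n(\Psi_1)<y_M)\ge1-4\delta,\qquad\bP(T_n(\Psi_2)>y_M)\ge1-4\delta .\]
As $M\to\infty$, both variables converge in law to $\mu_0$ by \eqref{eq:U}. This forces $\mu_0$ to be degenerate, a contradiction.

\step{Step 3: a Poisson law.} We show that if $\pi(E_k)\to0$ and $n_k\pi(E_k)\to t\in(0,\infty)$, then
\begin{equation}\label{eq:Poi}
|\cR_{n_k}\cap E_k|\indist\mathrm{Poisson}(\rho t).
\end{equation}
We drop the index $k$ and write $N=|\cR_n\cap E|$; all limits are taken as $k\to\infty$. Since $\bE N\le n\pi(E)$, the variables $N$ are tight. We may assume that $\bP(N=j)\to p_j$ for all $j$, and we must identify the $p_j$.

Exchanging the values of $\Psi_0$ on $E\setminus V$ with those on a subset of $V\setminus E$, we obtain $\Phi\in\cM_F$ with $|\Phi|\le M_0$ on $E$ and $\pi(\Phi\ne\Psi_0)\to0$.

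Fix $\theta>0$, and let $a>0$ be the period of $y\mapsto e^{i\theta y}$. Fix $\tau\in(0,\theta)$ such that $\tau/a$ is less than the minimum of the density of $\nu$ on $[a,2a]$. Divide $[a,2a]$ into $r$ equal intervals. By \eqref{eq:F3}, for large $k$ the preimage of each of them under $\Phi/B_n$ contains a set of measure $\tau/(rn)$. Let $D$ be the union of these sets, and let $r\to\infty$ slowly with $k$. Then $\pi(D)=\tau/n$, and the conditional law $\omega$ of $\Phi/B_n$ on $D$ tends to the uniform law on $[a,2a]$. By the choice of $a$,
\begin{equation}\label{eq:zero}
\hat\omega(l\theta)\to0,\qquad l=1,2,\dots
\end{equation}
Put $W=T_n(\Phi\one_{D^c})$. Then $\bP(W\ne T_n(\Phi))\le\tau$, and $T_n(\Phi)\indist\mu_0$ by \eqref{eq:U}.

Next we scatter the values removed from $D$ at random, favouring $E$. Fix $0<p<1\wedge(\tau/t)$ and put
\[
w=w_0+p\one_E,\qquad w_0=\tau/n-p\,\pi(E).
\]
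Then $\pi(w)=\tau/n$ and $nw_0\to\tau-pt>0$, so $0<w<1$ for large $k$. Partition $\GS$ into cells by intersecting short dyadic intervals with $E$ and $E^c$. Take the intervals so short that the probability that two distinct points of $\cR_n$ share a cell tends to zero.

On each cell $J$ of positive measure fix a function $u_J$ whose conditional law is uniform on $[0,1)$. Let $\zeta_J$ be i.i.d.\ uniform on $[0,1)$ and independent of the chain, and put $U(x)=u_J(x)+\zeta_J \bmod 1$ for $x\in J$. With $q$ the quantile function of $\omega$, define
\[
D'=\{U<w\},\qquad\eta=q(U/w)\text{ on }D',\qquad\eta=0\text{ off }D' .
\]
For {\em every} realization of $\zeta$, the set $D'$ has measure $\tau/n$, and $\eta$ has conditional law $\omega$ on it. For fixed $x$, the variable $\eta(x)$ has law $(1-w(x))\delta_0+w(x)\omega$, and these variables are independent for points in different cells.

For each realization define $\Psi$ as follows. It equals $B_n\eta$ on $D'$ and $\Phi$ outside $D\cup D'$. On $D\setminus D'$ it is distributed as $\Phi$ is on $D'\setminus D$, a set of the same measure. Then $\Psi\in\cM_F$, and $\pi(\Psi\ne\Psi_0)\to0$ uniformly in $\zeta$. So \eqref{eq:U} applies uniformly in $\zeta$. Comparing $\Psi$ with $\Phi\one_{D^c}+B_n\eta$, we find for fixed $\zeta$ that
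\[
\bE\big(1\wedge|T_n(\Psi)-W-S_n(\eta)|\big)\le2n\int_{D'}\big(1\wedge|\Phi|/B_n\big)\,d\pi .
\]
The average of the right side over $\zeta$ is at most $2\tau\,\pi(1\wedge|\Phi|/B_n)+2n\pi(E)M_0/B_n$, which tends to zero. Averaging over both the chain and $\zeta$, we conclude that $\bE e^{i\theta(W+S_n(\eta))}\to\hat\mu_0(\theta)$.

Let $L(x)$ be the number of $j\in\{1,\dots,n\}$ with $X_j=x$, so that $S_n(\eta)=\sum_{x\in\cR_n}L(x)\eta(x)$. Integrating first over $\zeta$, we get
\[
\bE\Big[e^{i\theta W}\prod_{x\in\cR_n}\big(1-w(x)+w(x)\hat\omega(L(x)\theta)\big)\Big]\to\hat\mu_0(\theta).
\]
We have $\bE\sum_{x\in\cR_n}w(x)L(x)=n\pi(w)=\tau$. So deleting the terms with $\hat\omega$ changes the expectation by at most $\tau\sup_{l\ge1}|\hat\omega(l\theta)|/l$, which tends to zero by \eqref{eq:zero}. The remaining product is
\[(1-p-w_0)^N(1-w_0)^{|\cR_n|-N}.\]
Its difference from $(1-p)^Ne^{-\rho(\tau-pt)}$ tends to zero in probability. Hence
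\begin{equation}\label{eq:gen}
\bE\big[e^{i\theta W}(1-p)^N\big]\to\hat\mu_0(\theta)\,e^{\rho(\tau-pt)},\qquad0<p<1\wedge(\tau/t).
\end{equation}

Neither $W$ nor $N$ depends on $p$. Pass to a subsequence along which $\bE[e^{i\theta W};N=j]\to\gamma_j$ for every $j$. By \eqref{eq:gen},
\[\sum_{j\ge0}\gamma_jz^j=\hat\mu_0(\theta)e^{\rho(\tau-t)}e^{\rho tz}\]
for $z$ in a subinterval of $(0,1)$. Both sides are analytic in the unit disc, so
\[
\gamma_j=\hat\mu_0(\theta)\,e^{\rho\tau}\,e^{-\rho t}\frac{(\rho t)^j}{j!}.
\]
Also $|\gamma_j-p_j|\le2\tau+\int|e^{i\theta y}-1|\,\mu_0(dy)$. Let $\theta\to0$, and recall that $\tau<\theta$. We obtain $p_j=e^{-\rho t}(\rho t)^j/j!$, which proves \eqref{eq:Poi}.

\step{Step 4: moves inside small sets are rare.} Put $\Delta(E)=\bP(X_0\in E,\,X_1\in E,\,X_1\ne X_0)$. We claim that
\begin{equation}\label{eq:off}
\Delta(E)/\pi(E)\to0\quad\text{as }\pi(E)\to0 .
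\end{equation}
Otherwise there are $\eps>0$ and sets with $0<\pi(E_k)\to0$ and $\Delta(E_k)\ge2\eps\pi(E_k)$. Then $E_k$ has a subset $E_k'$ of measure $\eps\pi(E_k)$ on which $P(x,E_k\setminus\{x\})\ge\eps$. Let $n_k=[t/\pi(E_k)]$. By the strong Markov property at the first visit to $E_k'$,
\[
\bP(|\cR_{n_k+1}\cap E_k|\ge2)\ge\eps\,\bP(|\cR_{n_k}\cap E_k'|\ge1).
\]
By \eqref{eq:Poi} this yields $(\rho t)^2/2\ge\eps(1-e^{-\eps\rho t})$. Since $\rho>0$, this is false for small $t$.

\step{Step 5: the holding probability is constant.} We first check that, for almost every $x$, the measure $P(x,\cdot)$ has no atom other than $x$. Fix $\eps>0$. For a dyadic interval $J$ of length $2^{-s}$ let $J'=\{x:P(x,J\setminus\{x\})\ge\eps\}$. Then $\pi(J')\le\pi(J)/\eps$ and $\Delta(J\cup J')\ge\eps\pi(J')$. By \eqref{eq:off}, as $s\to\infty$,
\[
\eps\sum_J\pi(J')\le\sum_J\Delta(J\cup J')\le o(1)\,(1+1/\eps).
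\]
The sets $J'$ cover all $x$ for which $P(x,\cdot)$ has an atom of mass at least $\eps$ away from $x$. So these points form a null set.

It follows that $\bP(X_j=X_0\ne X_{j-1})=0$ for all $j\ge1$: the chain never returns to a state it has left. With $\ell(x)=P(x,\{x\})$ we thus have $\rho=\bP(X_1\ne X_0)=1-\pi(\ell)$.

Suppose that $\{\ell\ge1-\rho+\eps\}$ has positive measure for some $\eps>0$. Applying \eqref{eq:hit} and \eqref{eq:Poi} to small subsets of it gives $1-e^{-\rho t}\le(\rho-\eps)t$, which is false for small $t$. Hence $\ell\le1-\rho=\pi(\ell)$ a.e., and so $\ell$ is a.e.\ equal to the constant $\lambda:=1-\rho<1$.

Put $Q(x,\cdot)=(P(x,\cdot)-\lambda\delta_x)/(1-\lambda)$ where $\ell(x)=\lambda$, and $Q(x,\cdot)=\pi$ on the remaining null set. This transition probability preserves $\pi$, and $\int_EQ(x,E)\,\pi(dx)=\Delta(E)/\rho$. By \eqref{eq:off} and Proposition \ref{PropUI}, $Q$ is $2$-U.I. This proves (a).\qed

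\subsection{Proof of Corollary \ref{CorNec}}

By Theorem \ref{TheRigid} it remains to show that convergence to $\mu$ for all $\Psi\in\cM_F$ implies ergodicity. Suppose that $C$ is invariant and $0<\pi(C)<1$. Assigning to $C$ two suitable ranges of quantiles of $F$, we find $\Psi_1,\Psi_2\in\cM_F$ that are bounded on $C$ and have different integrals over $C$. On $\{X_0\in C\}$ we have $S_n(\Psi_i)=O(n)$. By the ergodic theorem, $S_n(\Psi_1-\Psi_2)/n$ converges there to a limit that is nonzero with positive probability.

If $\liminf n/B_n=0$, then along a subsequence $T_n(\Psi_1)=-A_n/B_n+o(1)$ on $\{X_0\in C\}$. This is impossible because $\mu$ has no atoms. If $\limsup n/B_n=\infty$, then $T_n(\Psi_1)-T_n(\Psi_2)$ is not tight, which is also impossible.

In the remaining case $B_n\asymp n$. Then $\alpha=1$, $\pi(|\Psi_1|>y)\asymp1/y$ and, by hypothesis, $c_+\ne c_-$. By \eqref{eq:F1},
\[
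A_n/n=\int_0^{B_n}\big(\pi(\Psi_1>y)-\pi(\Psi_1<-y)\big)\,dy+O(1)\to\pm\infty .
\]
So $|T_n(\Psi_1)|\to\infty$ on $\{X_0\in C\}$, again a contradiction.\qed

\section*{Appendix: Two classical theorems}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The first is the functional form of the Principle of Conditioning. It goes back to Durrett and Resnick \cite{DR}; the version below is \cite[Theorem VIII.2.17]{JS} applied to a triangular array.

\begin{theorem}\label{ThmPoC}
Let each row of $\{U_{n,j}\}$ be adapted to $\{\cF_j\}$. Let $Z$ be a L\'evy process with characteristics $(b,\sigma^2,\nu)$ relative to $\chi$. Suppose that, for every $t>0$ and every bounded continuous $g$ vanishing near $0$,
\begin{align*}
\sup_{s\le t}\Big|\sum_{j\le ns}\bE\big(\chi(U_{n,j})\,\big|\,\cF_{j-1}\big)-sb\Big|&\inprob0,\\
\sum_{j\le nt}\mathrm{Var}\big(\chi(U_{n,j})\,\big|\,\cF_{j-1}\big)&\inprob t\big(\sigma^2+\nu(\chi^2)\big),\\
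\sum_{j\le nt}\bE\big(g(U_{n,j})\,\big|\,\cF_{j-1}\big)&\inprob t\,\nu(g).
\end{align*}
Then the processes $\sum_{j\le nt}U_{n,j}$ converge in law to $Z$ in the $J_1$ topology.
\end{theorem}

The second is Esseen's form of the Kolmogorov--Rogozin inequality \cite{Es}.

\begin{theorem}\label{ThmEsseen}
There is an absolute constant $C_0$ such that, for i.i.d.\ variables $Y_j$ and any $b>0$,
\[
\sup_y\bP(y\le Y_1+\dots+Y_n\le y+b)\le C_0\Big(n\,\bE\big(1\wedge(Y_1-Y_2)^2/b^2\big)\Big)^{-1/2}.
\]
\end{theorem}

\end{document}
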